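\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\del}{\backslash}

\title{Excluded butterfly-minors for non-even oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every integer linear relation between the directed circuits of a regular oriented matroid is generated by relations of a single kind. Each generator comes from a generalised butterfly-minor isomorphic to the bond matroid of a one-way orientation of some $K_{m,n}$.

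It follows that a regular oriented matroid is non-even if and only if it has no such minor with $m,n\geq 2$ and $m+n$ odd. This proves a conjecture of Heuer, Steiner, and Wiederrecht, and extends the Seymour--Thomassen characterisation of non-even digraphs to all regular matroids.
\smallskip

\noindent\textbf{Keywords.} regular matroids, even directed circuits, butterfly-minor, splitter theorem
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A digraph is \emph{non-even} if some set of its edges meets every directed cycle an odd number of times. Recognising these digraphs is equivalent to P\'olya's permanent problem and to deciding whether a digraph has a directed cycle of even length. Polynomial-time algorithms were found by McCuaig \cite{McC04} and by Robertson, Seymour, and Thomas \cite{RST99}. The obstructions had been identified much earlier. In an equivalent form for perfect matchings they are due to Little \cite{Lit75}, and for digraphs to Seymour and Thomassen \cite{ST87}: a digraph is non-even exactly if none of its butterfly-minors is a bidirected cycle of odd length.

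The reason that these cycles are obstructions is a double count. The edge set of a bidirected cycle of length $n$ can be partitioned into two directed cycles, and it can also be partitioned into $n$ digons. A set that meets every directed cycle an odd number of times therefore has even size, and also size congruent to $n$ modulo two.

Heuer, Steiner, and Wiederrecht \cite{HSW22} carried these notions over to oriented matroids. A regular oriented matroid is \emph{non-even} if some set of its elements meets every directed circuit an odd number of times. An element $e$ is \emph{butterfly-contractible} if some signed cocircuit has $e$ as the only element on one of its two sides. A \emph{generalised butterfly-minor}, or \emph{GB-minor}, is obtained by repeatedly deleting elements and contracting butterfly-contractible elements.

In this setting there are further obstructions. For $m,n\geq 2$, direct all edges of $K_{m,n}$ from one side to the other, and let $B_{m,n}$ be the oriented bond matroid of the resulting digraph. We call $B_{m,n}$ a \emph{grid}, since its ground set is $[m]\times[n]$ and its directed circuits are the $m$ rows and the $n$ columns. By the same double count, $B_{m,n}$ fails to be non-even when $m+n$ is odd. The oriented graphic matroid of the bidirected cycle of length $n$ is $B_{2,n}$.

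The main theorem of \cite{HSW22} says that the grids with $m+n$ odd are the only obstructions among oriented bond matroids. By the theorem of Seymour and Thomassen, they are also the only ones among oriented graphic matroids. Heuer, Steiner, and Wiederrecht conjectured that the list is complete in general.

\begin{conjecture}[\cite{HSW22}]\label{conj:hsw}
A regular oriented matroid is non-even if and only if it has no GB-minor isomorphic to $B_{m,n}$ with $m,n\geq2$ and $m+n$ odd.
\end{conjecture}

\subsection{Our result: Generating the relations between directed circuits}

\begin{theorem}\label{thm:conj}
Conjecture~\ref{conj:hsw} is true.
\end{theorem}

We deduce this from a generation theorem in which parity plays no role. Let $\C(M)$ be the set of directed circuits of $M$, regarded as $0/1$-vectors. A \emph{relation} of $M$ is a vector $\lambda\in\Z^{\C(M)}$ with $\sum_C\lambda(C)\,C=0$. If $M$ has a GB-minor isomorphic to $B_{m,n}$, then the rows and columns of this minor correspond to directed circuits $P_1,\dots,P_m$ and $Q_1,\dots,Q_n$ of $M$ with
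\[
P_1+\dots+P_m=Q_1+\dots+Q_n .
\]
We call this a \emph{grid relation} of $M$ of \emph{type} $(m,n)$. The correspondence is made precise in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:generate}
Every relation of a regular oriented matroid is an integer combination of its grid relations.
\end{theorem}

Let $\Gamma$ be an abelian group. For $w\colon E(M)\to\Gamma$ and an integer vector $x$ we write $w(x)=\sum_e x(e)w(e)$. A function $\varphi\colon\C(M)\to\Gamma$ is \emph{additive} if
\[
\varphi(\lambda):=\sum_C\lambda(C)\varphi(C)=0
\]
for every relation $\lambda$. The following simple lemma is proved in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:weights}
Let $M$ be a regular oriented matroid. A function $\varphi\colon\C(M)\to\Gamma$ is additive if and only if there is $w\colon E(M)\to\Gamma$ with $w(C)=\varphi(C)$ for all $C\in\C(M)$.
\end{lemma}

These two statements together determine which weights can be prescribed for the directed circuits, over any abelian group.

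\begin{corollary}\label{cor:group}
Let $M$ be a regular oriented matroid and let $\varphi\colon\C(M)\to\Gamma$. There is $w\colon E(M)\to\Gamma$ with $w(C)=\varphi(C)$ for all $C\in\C(M)$ if and only if $\sum_i\varphi(P_i)=\sum_j\varphi(Q_j)$ for every grid relation $\sum_iP_i=\sum_jQ_j$ of $M$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Take $\Gamma=\Z/2\Z$ and $\varphi\equiv1$. A function $w$ as in Corollary~\ref{cor:group} exists precisely if $M$ is non-even. For a grid relation of type $(m,n)$, the condition of the corollary reads $m\equiv n\pmod 2$.
\end{proof}

Other groups give further excluded minor theorems.

\begin{corollary}\label{cor:exact}
Let $M$ be a regular oriented matroid.
\begin{enumerate}
\item[(a)] Let $q\geq2$. The elements of $M$ can be given integer weights such that every directed circuit has weight $1$ modulo $q$ if and only if $M$ has no GB-minor $B_{m,n}$ with $m\not\equiv n\pmod q$.
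\item[(b)] Some set of elements meets every directed circuit of $M$ exactly once if and only if $M$ has no GB-minor $B_{m,n}$ with $m\neq n$.
\end{enumerate}
\end{corollary}

Applied to bond matroids, part (b) characterises the digraphs in which some set of edges meets every minimal directed cut exactly once. The corresponding property for the directed cycles of a digraph was studied by Berger, Carter, and Seymour \cite{BCS26}.

\subsection{Splitter theorems and earlier work}

A splitter theorem describes how to pass from a minor to its host in small steps. Important examples are due to Seymour \cite{Sey80} for matroids and to McCuaig \cite{McC01} for braces. Another is the splitter theorem for strongly $2$-connected digraphs of Hatzel, Kreutzer, Protopapas, Reich, Stamoulis, and Wiederrecht \cite{HKPRSW24}. Their proof isolates a single step and classifies all the ways in which one new path can be attached to the structure already found. Some attachments produce a larger structure, while others merely allow a switch from one model of it to another. They also point out the particular difficulty of butterfly-minors: bidirected paths cannot be shortened, and so the bidirected cycles in their base class form an antichain.

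Our proof has a similar shape, with grids in the role of the base class. Our single step is the contraction of a whole directed circuit, which does shorten a bidirected cycle. We classify the ways in which this circuit can be attached to a grid, and find three types. The attachment either gives a larger grid or allows us to switch from the rows to the columns inside proper minors.

The closest earlier results are the graphic case \cite{ST87} and the cographic case \cite{HSW22} of Theorem~\ref{thm:conj}. Our proof uses neither of them, nor Seymour's decomposition of regular matroids \cite{Sey80}, so it also gives a common proof of the two. The way in which we pass a weight function along the edges of a cone in Lemma~\ref{lem:choose} is borrowed from arguments for the Minkowski indecomposability of polytopes, see Shephard \cite{She63} and McMullen \cite{McM87}.

Heuer, Steiner, and Wiederrecht also asked whether non-even regular oriented matroids can be recognised in polynomial time. We do not answer that question.

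\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\dots,p\}$. Sets are identified with their characteristic vectors, and a vector $x$ \emph{avoids} an element $e$ if $x(e)=0$.

\paragraph{Regular oriented matroids.}
A regular oriented matroid $M$ with finite ground set $E=E(M)$ is given by the kernel $W(M)\subseteq\R^E$ of a totally unimodular matrix. A non-zero vector of a subspace is \emph{elementary} if its support is inclusion-minimal. The \emph{signed circuits} of $M$ are the elementary $\{0,\pm1\}$-vectors of $W(M)$, and the \emph{signed cocircuits} are those of $W(M)^\perp$. A \emph{directed circuit} is a non-negative signed circuit. Two regular oriented matroids are isomorphic if a bijection of their ground sets carries one space onto the other.

The following two facts hold for $U=W(M)$ and for $U=W(M)^\perp$, see \cite{Tut65}.
\begin{enumerate}
\item[(R1)] Every elementary vector of $U$ is a multiple of a $\{0,\pm1\}$-vector.
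\item[(R2)] Every $x\in U$ is a non-negative combination of elementary $\{0,\pm1\}$-vectors $y\in U$ such that $x(e)y(e)>0$ whenever $y(e)\neq0$. If $x$ is integral, then the coefficients can be chosen to be integers.
\end{enumerate}
In particular, every non-negative integer vector of $W(M)$ is a sum of directed circuits. The directed circuits are the generators of the extreme rays of the pointed cone
\[
K(M)=\{x\in W(M): x\geq0\}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
If $w$ exists, then $\varphi$ is clearly additive. Conversely, an additive $\varphi$ extends to a homomorphism $\Lambda\to\Gamma$, where $\Lambda\subseteq\Z^E$ is the group generated by $\C(M)$.

Let $s$ be the sum of all directed circuits. Suppose that $x\in W(M)$ is integral and that its support is contained in that of $s$. Then $x+Ns\geq0$ for a large integer $N$, and so $x\in\Lambda$ by (R2). Thus $\Lambda$ is the set of integer points of a subspace. It is therefore a direct summand of $\Z^E$, and the homomorphism extends to $\Z^E$.
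\end{proof}

\paragraph{Minors.}
Let $F\subseteq E$. The space $W(M/F)$ consists of the restrictions to $E\setminus F$ of all vectors in $W(M)$. The space $W(M\del F)$ consists of the restrictions of those vectors that vanish on $F$. Both minors are regular. The directed circuits of $M\del F$ are those of $M$ that vanish on $F$, and the signed cocircuits of $M/F$ are those of $M$ that vanish on $F$.

\begin{lemma}\label{lem:butterfly}
An element $e$ is butterfly-contractible if and only if every $x\in W(M)$ that is non-negative on $E\setminus\{e\}$ satisfies $x(e)\geq0$. In this case restriction is a linear isomorphism $W(M)\to W(M/e)$ that maps $\C(M)$ onto $\C(M/e)$.
\end{lemma}

\begin{proof}
Suppose that a signed cocircuit with support $S$ has $e$ alone on one side. Then $x(e)=\sum_{f\in S\setminus\{e\}}x(f)$ for all $x\in W(M)$, which gives the stated condition. It also shows that restriction is injective on $W(M)$ and maps $K(M)$ onto $K(M/e)$. So restriction matches up the extreme rays of the two cones, and their $0/1$-generators.

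Conversely, suppose that the condition holds. Farkas' lemma gives $y\in W(M)^\perp$ with $y(e)<0$ and $y(f)\geq0$ for all $f\neq e$. By (R2), there is a signed cocircuit whose only negative entry is at $e$.
\end{proof}

Hence every sequence of operations that produces a GB-minor $N$ of $M$ determines a linear injection $W(N)\to W(M)$ that maps directed circuits to directed circuits. When $N\cong B_{m,n}$, the images of the rows and columns are the circuits of the associated grid relation. Every grid relation of a GB-minor of $M$ is mapped to a grid relation of $M$.

\paragraph{Reduced matroids.}
We call $M$ \emph{reduced} if every element lies in a directed circuit and no element is butterfly-contractible. Then $K(M)$ has dimension $d=\dim W(M)$, and by Lemma~\ref{lem:butterfly} none of the inequalities $x(e)\geq0$ is redundant. For $d\geq3$ we use the following standard facts on polyhedral cones, see \cite{Sch86,Zie95}.
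\begin{enumerate}
\item[(P1)] The map $e\mapsto\{x\in K(M):x(e)=0\}$ is a bijection from $E$ to the facets of $K(M)$. In particular, for distinct $e,f\in E$ some directed circuit avoids $e$ and contains $f$.
\item[(P2)] Call two directed circuits \emph{adjacent} if they generate a two-dimensional face of $K(M)$. The resulting graph on $\C(M)$ is connected, and every two-dimensional face lies in at least $d-2$ facets.
\end{enumerate}

\paragraph{Grids.}
The space $W(B_{m,n})$ consists of the vectors of the form $x(i,j)=a_i+b_j$. If such a vector is non-negative, then we can normalise so that $\min_ia_i=0$, and then all $a_i$ and $b_j$ are non-negative. So $K(B_{m,n})$ is generated by the rows and the columns. These are the directed circuits, and every relation between them is an integer multiple of the grid relation.

Let $I\subsetneq[m]$ and $J\subsetneq[n]$ be non-empty. A vector of $W(B_{m,n})$ that vanishes on $I\times J$ and on $([m]\setminus I)\times([n]\setminus J)$ is determined by one parameter. Therefore
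\begin{equation}\label{eq:bond}
\sum_{i\in I}(\text{row }i)-\sum_{j\in J}(\text{column }j)\quad\text{is a signed circuit of }B_{m,n}.
\end{equation}

\section{The splitter step for grids}\label{sec:step}

We now define the single step of our induction and state the two theorems on which the proof rests.

\paragraph{Lifts.}
Let $Z$ be a directed circuit of $M$, and let $\pi\colon W(M)\to W(M/Z)$ be the restriction map. Since $Z$ is elementary, the kernel of $\pi$ is $\R Z$.

\begin{lemma}\label{lem:lift}
Let $y\in W(M)$ be such that $\pi(y)$ is a signed circuit of $M/Z$. Then $y-y(z)Z$ is a signed circuit of $M$ for every $z\in Z$. In particular, $|y(z)-y(z')|\leq1$ for all $z,z'\in Z$.
\end{lemma}

\begin{proof}
Let $y'=y-y(z)Z$, and let $x\in W(M)$ have its support inside that of $y'$. As $\pi(y')=\pi(y)$ is elementary, we have $\pi(x)=\alpha\pi(y')$ for some $\alpha$. Hence $x-\alpha y'=\beta Z$ for some $\beta$, and evaluating at $z$ gives $\beta=0$. So $y'$ is elementary. It has an entry $\pm1$ outside $Z$, and thus it is a signed circuit by (R1).
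\end{proof}

Let $C\in\C(M/Z)$. Choose any $y$ with $\pi(y)=C$, and choose $z\in Z$ with $y(z)$ minimum. By Lemma~\ref{lem:lift}, the vector $\widehat C=y-y(z)Z$ is a directed circuit of $M$. It is the unique directed circuit that restricts to $C$ and avoids some element of $Z$. We call it the \emph{lift} of $C$.

\subsection{The three types of augmentations}

Suppose that $M/Z=B_{m,n}$. Let $P_1,\dots,P_m$ be the lifts of the rows and $Q_1,\dots,Q_n$ the lifts of the columns. There is an integer $c$ with
\begin{equation}\label{eq:lifted}
\sum_{i=1}^mP_i=\sum_{j=1}^nQ_j+cZ .
\end{equation}
The lifts and $Z$ span $W(M)$. So $M$ is determined by the intersections of the lifts with $Z$, and we single out three patterns.

\paragraph{Loop augmentation:}
We have $|Z|=1$, and no lift meets $Z$. Here $c=0$.

\paragraph{Column augmentation:}
There is $X\subseteq[m]$ with $|X|\geq2$ such that $Z=\{z_i:i\in X\}$, with the $z_i$ distinct, and $P_i\cap Z=\{z_i\}$ for $i\in X$. No other lift meets $Z$. Here $c=1$.

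\paragraph{Complementary augmentation:}
There is $X\subseteq[m]$ with $|X|\geq3$ such that $Z=\{z_i:i\in X\}$, with the $z_i$ distinct, and $P_i\cap Z=Z\setminus\{z_i\}$ for $i\in X$. No other lift meets $Z$. Here $c=|X|-1$.

\begin{theorem}\label{thm:step}
Let $M$ be a regular oriented matroid without butterfly-contractible elements, and let $Z$ be a directed circuit with $M/Z=B_{m,n}$. After possibly exchanging the roles of rows and columns, $M$ is a loop, column, or complementary augmentation of $B_{m,n}$.
\end{theorem}

A function $\varphi\colon\C(M)\to\Gamma$ is \emph{locally additive} if its restriction to $\C(M\del e)$ is additive for every $e\in E$. The pair $(M,\varphi)$ is \emph{critical} if $M$ has no butterfly-contractible element and $\varphi$ is locally additive but not additive. In a critical pair every element $e$ lies in a directed circuit, since otherwise $\C(M\del e)=\C(M)$. So $M$ is reduced.

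\begin{theorem}\label{thm:critical}
If $(M,\varphi)$ is a critical pair, then $M$ is isomorphic to a grid.
\end{theorem}

\subsection{A note on grids and on regularity}

No grid can be left out of Theorem~\ref{thm:generate}. To see this, fix $(i,j)$, put $a_i=b_j=-1$, and give all other parameters the value $1$. The resulting vector is negative only at $(i,j)$, so $B_{m,n}$ has no butterfly-contractible element. Deleting any element destroys one row and one column, and the remaining directed circuits are linearly independent. Thus no proper GB-minor of a grid has a non-zero relation.

Regularity cannot be weakened to the assumption that the directed circuits are $0/1$-vectors. Consider the space of all vectors $x(i,j,k)=a_i+b_j+c_k$ on $[2]\times[2]\times[3]$. Its non-negative cone is generated by the seven axis-parallel slices, and no set meets all of them an odd number of times. As above, no element is butterfly-contractible and every deletion leaves linearly independent slices. This is not a grid, because its relations form a group of rank two.

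\subsection{Outline of the proof}

A smallest counterexample to Theorem~\ref{thm:generate} yields a critical pair, so the main task is to prove Theorem~\ref{thm:critical}. In Section~\ref{sec:contract} we show that a critical pair of dimension at least four has a directed circuit whose contraction is again critical. By induction, this contraction is a grid. Section~\ref{sec:classify} proves Theorem~\ref{thm:step}, which describes how the circuit is attached. In Section~\ref{sec:switch} we show that, unless the result is a larger grid, the relation \eqref{eq:lifted} is a combination of relations that each avoid an element. This is incompatible with criticality. The pieces are assembled in Section~\ref{sec:main}.

\section{Contracting a directed circuit}\label{sec:contract}

Let $\varphi\colon\C(M)\to\Gamma$. For each directed circuit $Z$ fix an element $z^*\in Z$, and define $\varphi_Z\colon\C(M/Z)\to\Gamma$ by
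\[
\varphi_Z(C)=\varphi(\widehat C)-\widehat C(z^*)\,\varphi(Z).
\]
Let $\lambda$ be a relation of $M/Z$. Then $\sum_C\lambda(C)\widehat C=cZ$, where $c=\sum_C\lambda(C)\widehat C(z^*)$. This is a relation of $M$, and
\begin{equation}\label{eq:value}
\varphi_Z(\lambda)=\sum_C\lambda(C)\varphi(\widehat C)-c\,\varphi(Z).
\end{equation}
If all circuits in $\lambda$ avoid an element $e\notin Z$, then so do their lifts, and so does $Z$. Hence $\varphi_Z$ is locally additive whenever $\varphi$ is.

\begin{lemma}\label{lem:choose}
Let $(M,\varphi)$ be a critical pair with $\dim W(M)\geq4$. Then $(M/Z,\varphi_Z)$ is critical for some directed circuit $Z$.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
For every $Z$, the function $\varphi_Z$ is locally additive. Moreover, $M/Z$ has no butterfly-contractible element, as its signed cocircuits are signed cocircuits of $M$. So we suppose for a contradiction that $\varphi_Z$ is additive for every $Z\in\C(M)$.

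\begin{claim}\label{clm:local}
For every $Z\in\C(M)$ there is $w_Z\colon E\to\Gamma$ such that $w_Z(Z)=\varphi(Z)$, and $w_Z(C)=\varphi(C)$ for all $C\in\C(M)$ with $C\cup Z\neq E$.
\end{claim}

\begin{proof}[Proof of the claim]
By Lemma~\ref{lem:weights}, some function on $E\setminus Z$ gives every $D\in\C(M/Z)$ the weight $\varphi_Z(D)$. Extend it to $w_Z$ by giving $z^*$ the weight $\varphi(Z)$ and the rest of $Z$ the weight $0$. Then $w_Z$ agrees with $\varphi$ on $Z$ and on all lifts.

Now let $C\in\C(M)$ and $e\notin C\cup Z$. By (R2), the restriction of $C$ to $E\setminus Z$ is a sum $D_1+\dots+D_r$ of directed circuits of $M/Z$. Hence
\[
C=\widehat D_1+\dots+\widehat D_r+cZ
\]
for some integer $c$. All circuits in this relation avoid $e$. Local additivity now gives $\varphi(C)=w_Z(C)$.
\end{proof}

\begin{claim}\label{clm:adjacent}
If $Z$ and $Z'$ are adjacent, then $w_Z(C)=w_{Z'}(C)$ for all $C\in\C(M)$.
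\end{claim}

\begin{proof}[Proof of the claim]
As $\dim W(M)\geq4$, facts (P1) and (P2) give two distinct elements $e,f\notin Z\cup Z'$. By Claim~\ref{clm:local}, the function $w=w_Z-w_{Z'}$ vanishes on every directed circuit that avoids $e$ or avoids $f$.

Let $C$ be a directed circuit containing $e$. By (P1), some directed circuit $C_0$ contains $e$ and avoids $f$. Let $s$ be the sum of all directed circuits that avoid $e$. Again by (P1), $s$ is positive on $E\setminus\{e\}$. For a large integer $N$, the vector $C-C_0+Ns$ is therefore non-negative and avoids $e$. By (R2), it is a sum of directed circuits that avoid $e$. Consequently $w(C)=w(C_0)-Nw(s)=0$.
\end{proof}

The adjacency graph is connected by (P2). So Claim~\ref{clm:adjacent} implies that all the functions $w_Z$ take the same values on $\C(M)$. For any fixed $Z$ we obtain $w_Z(C)=w_C(C)=\varphi(C)$ for all $C\in\C(M)$. Then $\varphi$ is additive, a contradiction.
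\end{proof}

\section{Classifying the attachments}\label{sec:classify}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
\setcounter{claim}{0}
For $z\in Z$ put
\[
I_z=\{i\in[m]:z\in P_i\}\qquad\text{and}\qquad J_z=\{j\in[n]:z\in Q_j\}.
\]
By \eqref{eq:lifted}, we have $|I_z|-|J_z|=c$ for every $z\in Z$. Each lift avoids an element of $Z$, and so
\begin{equation}\label{eq:empty}
\bigcap_{z\in Z}I_z=\emptyset\qquad\text{and}\qquad\bigcap_{z\in Z}J_z=\emptyset .
\end{equation}
If $|Z|=1$, this says that $M$ is a loop augmentation. We assume from now on that $|Z|\geq2$.

\begin{claim}\label{clm:antichain}
There are no distinct $z,z'\in Z$ with $I_z\supseteq I_{z'}$ and $J_z\supseteq J_{z'}$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $z$ and $z'$ are such elements, and let $x\in W(M)$ be non-negative on $E\setminus\{z\}$. The restriction of $x$ to the grid is a non-negative combination of rows and columns. Hence $x=\sum_ia_iP_i+\sum_jb_jQ_j+\gamma Z$ with all $a_i,b_j\geq0$. This gives $x(z)\geq x(z')\geq0$. By Lemma~\ref{lem:butterfly}, $z$ is butterfly-contractible, contrary to our assumption.
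\end{proof}

Say that two sets \emph{differ by a swap} if each has exactly one element that is not in the other.

\begin{claim}\label{clm:swap}
Let $z,z'\in Z$ be distinct. Either $J_z=J_{z'}$ and the sets $I_z,I_{z'}$ differ by a swap, or $I_z=I_{z'}$ and the sets $J_z,J_{z'}$ differ by a swap.
\end{claim}

\begin{proof}[Proof of the claim]
Put $p_i=P_i(z)-P_i(z')$ and $q_j=Q_j(z)-Q_j(z')$. These numbers lie in $\{0,\pm1\}$, and $\sum_ip_i=\sum_jq_j$ by \eqref{eq:lifted}. Let $I\subsetneq[m]$ and $J\subsetneq[n]$ be non-empty. By \eqref{eq:bond}, Lemma~\ref{lem:lift} applies to $\sum_{i\in I}P_i-\sum_{j\in J}Q_j$, and it yields
\begin{equation}\label{eq:unimodular}
\Bigl|\sum_{i\in I}p_i-\sum_{j\in J}q_j\Bigr|\leq1 .
\end{equation}

Taking $I$ and $J$ to be singletons, we see that no $p_i$ and $q_j$ have opposite signs. If both $p$ and $q$ were non-zero, then all their non-zero entries would have the same sign. This is excluded by Claim~\ref{clm:antichain}, and so is $p=q=0$.

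By symmetry we may therefore assume that $q=0$ and $p\neq0$. Then $\sum_ip_i=0$. Suppose that $p$ has two entries equal to $1$. Their indices form a proper subset $I$ of $[m]$, and this set violates \eqref{eq:unimodular} with $J=\{1\}$. So $p$ has exactly one entry $1$ and exactly one entry $-1$.
\end{proof}

All pairs in $Z$ fall under the same alternative of Claim~\ref{clm:swap}. Otherwise there are pairs $\{z,z'\}$ and $\{z,z''\}$ that fall under different alternatives. Then $I_{z'}\neq I_{z''}$ and $J_{z'}\neq J_{z''}$, which is impossible.

After possibly exchanging rows and columns, all the sets $J_z$ are thus equal, and by \eqref{eq:empty} they are empty. The sets $I_z$ have size $c$, and any two of them differ by a swap. If $c=1$, they are distinct singletons, and $M$ is a column augmentation.

Now let $c\geq2$. Write two of the sets as $K\cup\{a\}$ and $K\cup\{b\}$, where $|K|=c-1\geq1$, and put $X=K\cup\{a,b\}$. Let $k\in K$. By \eqref{eq:empty}, some $I_z$ does not contain $k$. This set differs by a swap from both $K\cup\{a\}$ and $K\cup\{b\}$, and so it equals $X\setminus\{k\}$. Hence all subsets of $X$ of size $c$ occur among the $I_z$.

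Any further set would have to contain $K$, so it would be $K\cup\{g\}$ with $g\notin X$. But for $k\in K$, this set and $X\setminus\{k\}$ do not differ by a swap. Therefore the $I_z$ are exactly the sets $X\setminus\{i\}$ with $i\in X$, and $M$ is a complementary augmentation.
\end{proof}

\section{Switching from rows to columns}\label{sec:switch}

Let $\varphi$ be locally additive, and let $x\in W(M)$ be a non-negative integer vector that avoids some element. Write $x$ as a sum of directed circuits, and let $\varphi(x)$ be the sum of their values. Local additivity says that we may switch from one such decomposition to any other without changing the result. In particular, for non-negative integer vectors $x,y\in W(M)$,
\begin{equation}\label{eq:switch}
\varphi(x+y)=\varphi(x)+\varphi(y)\qquad\text{whenever $x+y$ avoids some element.}
\end{equation}

\begin{lemma}\label{lem:switch}
Let $M$ be a loop, column, or complementary augmentation of $B_{m,n}$, and let $\varphi\colon\C(M)\to\Gamma$ be locally additive. Then $M\cong B_{m,n+1}$, or
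\begin{equation}\label{eq:goal}
\sum_{i=1}^m\varphi(P_i)=\sum_{j=1}^n\varphi(Q_j)+c\,\varphi(Z).
\end{equation}
\end{lemma}

\begin{proof}
We distinguish four cases.

\paragraph{Case 1 -- loop augmentation:}
Here $c=0$, and both sides of \eqref{eq:lifted} avoid the element of $Z$. So \eqref{eq:goal} follows from \eqref{eq:switch}.

\paragraph{Case 2 -- column or complementary augmentation with $X\neq[m]$:}
Let $y=\sum_{i\in X}P_i-cZ$. This is the characteristic vector of $X\times[n]$, and we have
\[
\sum_{i\in X}P_i=y+cZ\qquad\text{and}\qquad y+\sum_{i\in[m]\setminus X}P_i=\sum_{j=1}^nQ_j .
\]
Both sides of the first equation avoid the rows outside $X$, and both sides of the second avoid $Z$. We apply \eqref{eq:switch} to each equation and eliminate $\varphi(y)$. This gives \eqref{eq:goal}.

\paragraph{Case 3 -- column augmentation with $X=[m]$:}
Rename $z_i$ as $(i,n+1)$. Then $P_1,\dots,P_m$ are the rows of $[m]\times[n+1]$, and $Q_1,\dots,Q_n,Z$ are its columns. Since these vectors span $W(M)$, we have $M\cong B_{m,n+1}$.

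\paragraph{Case 4 -- complementary augmentation with $X=[m]$:}
Here $m\geq3$ and $c=m-1$. For non-empty $I\subseteq[m]$ let
\[
y_I=\sum_{i\in I}P_i-(|I|-1)Z .
\]
This is the characteristic vector of $(I\times[n])\cup\{z_i:i\notin I\}$. If $I\neq[m]$, then the vector $\sum_{i\in I}P_i=y_I+(|I|-1)Z$ avoids a row, and so
\begin{equation}\label{eq:yI}
\varphi(y_I)=\sum_{i\in I}\varphi(P_i)-(|I|-1)\varphi(Z).
\end{equation}
Take $I=[m]\setminus\{1\}$ and $I'=[m]\setminus\{2\}$. As $y_{[m]}=\sum_jQ_j$, we have
\[
y_I+y_{I'}=y_{I\cap I'}+\sum_{j=1}^nQ_j ,
\]
and both sides avoid $z_3$. By \eqref{eq:switch} and \eqref{eq:yI},
\[
\sum_{j=1}^n\varphi(Q_j)=\varphi(y_I)+\varphi(y_{I'})-\varphi(y_{I\cap I'})=\sum_{i=1}^m\varphi(P_i)-\bigl(2(m-2)-(m-3)\bigr)\varphi(Z).
\]
Since $2(m-2)-(m-3)=c$, this is \eqref{eq:goal}.
\end{proof}

\section{The generation theorem}\label{sec:main}

We first complete the description of the critical pairs.

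\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We use induction on $|E|$. Recall that $M$ is reduced, and let $d=\dim W(M)$. Since $\varphi$ is not additive, the directed circuits are linearly dependent. So $K(M)$ has more than $d$ extreme rays, which implies $d\geq3$.

\paragraph{Case 1 -- $d=3$:}
Now $K(M)$ is a cone over a polygon with $r\geq4$ vertices. List the directed circuits in cyclic order as $Z_1,\dots,Z_r$, with indices modulo $r$. By (P1) we have $E=\{e_1,\dots,e_r\}$, where $e_i$ is avoided by $Z_i$ and $Z_{i+1}$ and by no other directed circuit. Thus $Z_i=E\setminus\{e_{i-1},e_i\}$, and
\[
Z_{i+1}-Z_i=\{e_{i-1}\}-\{e_{i+1}\}.
\]
Suppose that $r\geq5$. The differences for $i=2,3,4$ are then linearly independent, and each has coordinate sum zero. Together with $Z_1$ they span a space of dimension four, a contradiction. So $r=4$, and $M\cong B_{2,2}$ with rows $Z_1,Z_3$ and columns $Z_2,Z_4$.

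\paragraph{Case 2 -- $d\geq4$:}
By Lemma~\ref{lem:choose}, there is a directed circuit $Z$ such that $(M/Z,\varphi_Z)$ is critical. By the induction hypothesis we may identify $M/Z$ with a grid $B_{m,n}$. By Theorem~\ref{thm:step} we may assume that $M$ is a loop, column, or complementary augmentation of this grid.

Every relation of $B_{m,n}$ is a multiple of its grid relation, and $\varphi_Z$ is not additive. So $\varphi_Z$ takes a non-zero value on the grid relation. By \eqref{eq:value}, this means that \eqref{eq:goal} fails. Lemma~\ref{lem:switch} now shows that $M\cong B_{m,n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generate}]
Suppose that the theorem is false, and let $M$ be a counterexample with $|E|$ minimum. Let $\Gamma$ be the quotient of $\Z^{\C(M)}$ by the subgroup generated by the grid relations of $M$. For $C\in\C(M)$, let $\varphi(C)$ be the class of the unit vector indexed by $C$. A relation $\lambda$ satisfies $\varphi(\lambda)=0$ exactly if it is an integer combination of grid relations. Hence $\varphi$ is not additive.

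For every element $e$, the theorem holds for $M\del e$, and the grid relations of $M\del e$ are grid relations of $M$. So $\varphi$ is locally additive.

Suppose that some element $e$ is butterfly-contractible. By Lemma~\ref{lem:butterfly}, the relations of $M$ correspond bijectively to those of $M/e$. The latter are generated by grid relations of $M/e$, and these correspond to grid relations of $M$. This contradicts the choice of $M$.

Therefore $(M,\varphi)$ is critical, and $M$ is a grid by Theorem~\ref{thm:critical}. But every relation of a grid is a multiple of its grid relation, so $M$ is not a counterexample.
\end{proof}

This also completes the proofs of Corollary~\ref{cor:group} and Theorem~\ref{thm:conj}.

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Part (a) is Corollary~\ref{cor:group} with $\Gamma=\Z/q\Z$ and $\varphi\equiv1$.

For part (b), suppose first that some set meets every directed circuit exactly once. Counting this set on both sides of a grid relation of type $(m,n)$ gives $m=n$.

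Conversely, suppose that all grid relations have $m=n$. We may delete the elements that lie in no directed circuit. Corollary~\ref{cor:group} with $\Gamma=\Z$ gives $w\in\Z^E$ with $w(C)=1$ for every directed circuit $C$. Let $A$ be a totally unimodular matrix with kernel $W(M)$. Since $w$ is non-negative on $K(M)$, Farkas' lemma shows that the system $A^{\mathsf T}y\leq w$ has a solution. By total unimodularity it has an integral solution $y$, see \cite{Sch86}.

The vector $w'=w-A^{\mathsf T}y$ is non-negative and integral, and $w'(C)=1$ for every directed circuit $C$. Each element lies in a directed circuit, so $w'$ is a $0/1$-vector. Its support is the required set.
\end{proof}

\begin{thebibliography}{HKP$^+$24}

\bibitem[BCS26]{BCS26}
Eli Berger, Daniel Carter, and Paul Seymour.
\newblock When all directed cycles have the same weight.
\newblock Preprint, 2026.

\bibitem[HKP$^+$24]{HKPRSW24}
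Meike Hatzel, Stephan Kreutzer, Evangelos Protopapas, Florian Reich, Giannos Stamoulis, and Sebastian Wiederrecht.
\newblock Generating strongly $2$-connected digraphs.
\newblock arXiv:2411.09791, 2024.

\bibitem[HSW22]{HSW22}
Karl Heuer, Raphael Steiner, and Sebastian Wiederrecht.
\newblock Even circuits in oriented matroids.
\newblock \emph{Combinatorial Theory}, 2(1), 2022.

\bibitem[Lit75]{Lit75}
C.~H.~C. Little.
\newblock A characterization of convertible $(0,1)$-matrices.
\newblock \emph{J. Combin. Theory Ser. B}, 18:187--208, 1975.

\bibitem[McC01]{McC01}
William McCuaig.
\newblock Brace generation.
\newblock \emph{J. Graph Theory}, 38(3):124--169, 2001.

\bibitem[McC04]{McC04}
William McCuaig.
\newblock P\'olya's permanent problem.
\newblock \emph{Electron. J. Combin.}, 11:R79, 2004.

\bibitem[McM87]{McM87}
Peter McMullen.
\newblock Indecomposable convex polytopes.
\newblock \emph{Israel J. Math.}, 58:321--323, 1987.

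\bibitem[RST99]{RST99}
Neil Robertson, P.~D. Seymour, and Robin Thomas.
\newblock Permanents, Pfaffian orientations, and even directed circuits.
\newblock \emph{Ann. of Math.}, 150(3):929--975, 1999.

\bibitem[Sch86]{Sch86}
Alexander Schrijver.
\newblock \emph{Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\bibitem[Sey80]{Sey80}
P.~D. Seymour.
\newblock Decomposition of regular matroids.
\newblock \emph{J. Combin. Theory Ser. B}, 28(3):305--359, 1980.

\bibitem[She63]{She63}
G.~C. Shephard.
\newblock Decomposable convex polyhedra.
\newblock \emph{Mathematika}, 10:89--95, 1963.

\bibitem[ST87]{ST87}
Paul Seymour and Carsten Thomassen.
\newblock Characterization of even directed graphs.
\newblock \emph{J. Combin. Theory Ser. B}, 42(1):36--45, 1987.

\bibitem[Tut65]{Tut65}
W.~T. Tutte.
\newblock Lectures on matroids.
\newblock \emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:1--47, 1965.

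\bibitem[Zie95]{Zie95}
G\"unter~M. Ziegler.
\newblock \emph{Lectures on Polytopes}.
\newblock Springer, 1995.

\end{thebibliography}

\end{document}
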